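\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
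\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Stably exotic fillings and two-sided projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed 3-manifold bounds two 4-manifolds that are homeomorphic but not stably diffeomorphic if and only if it contains no two-sided $\RP^2$. This answers a question of Kasprowski, Orson, Powell, and Ray. The fillings can be chosen so that no stable diffeomorphism exists even when the boundary is allowed to move. If the boundary is held fixed, they can be chosen to have finite fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed 3-manifold. By a \emph{filling} we mean a compact, smooth 4-manifold $M$ whose boundary is identified with $Y$, and by a \emph{stabilisation} of $M$ we mean a manifold $M\#k(S^2\times S^2)$ with $k\geq 0$. Two fillings are \emph{stably exotic} if they have stabilisations that are homeomorphic rel.\ boundary, but none that are diffeomorphic rel.\ boundary. Our main result determines when such fillings exist.

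\begin{theorem}\label{thm:main}
For a closed, connected 3-manifold $Y$ the following are equivalent.
\begin{enumerate}[(i)]
\item\label{it:RP2} $Y$ contains no two-sided $\RP^2$.
\item\label{it:exotic} $Y$ has a pair of stably exotic fillings.
\item\label{it:absolute} $Y$ has fillings $M$ and $M'$ that are homeomorphic rel.\ boundary, such that no stabilisation of $M$ is diffeomorphic to a stabilisation of $M'$, whatever the restriction of the diffeomorphism to the boundary.
\item\label{it:finite} $Y$ has a pair of stably exotic fillings that are homeomorphic rel.\ boundary and have finite fundamental group.
\end{enumerate}
\end{theorem}

Kasprowski, Orson, Powell, and Ray proved that \eqref{it:exotic} implies \eqref{it:RP2} \cite[Theorem~1.2]{KOPR}. They also established \eqref{it:exotic} for orientable 3-manifolds, for circle bundles over surfaces other than $\RP^2$, and for 3-manifolds with a null-bordant tangential $\Pin^+$ structure \cite[Theorem~1.1]{KOPR}, and they asked which 3-manifolds satisfy it \cite[Question~1.3]{KOPR}. Theorem~\ref{thm:main} answers their question. Since \eqref{it:absolute} and \eqref{it:finite} each imply \eqref{it:exotic}, our task is to deduce both from \eqref{it:RP2}. Statement \eqref{it:absolute} also strengthens the conclusion in the cases treated in \cite{KOPR}, where all diffeomorphisms are the identity on $Y$. We use different fillings for \eqref{it:absolute} and \eqref{it:finite}, and we do not know whether a single pair can always serve for both.

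Stably exotic 4-manifolds are nonorientable, by Gompf \cite{Gom}. Like those of \cite{KOPR}, ours come from Kreck's construction \cite{Kre84}: they are
\begin{equation}\label{eq:pair}
M=Z\#K3\qquad\text{and}\qquad M'=Z\#11(S^2\times S^2)
\end{equation}
for a nonorientable filling $Z$. What is new is the choice of $Z$. The corresponding problem for closed 4-manifolds was studied by Kasprowski and Powell \cite{KP}.

Without stabilisation the answer is different. Sadykov \cite{Sad} recently showed that every closed 3-manifold has fillings that are homeomorphic rel.\ boundary and admit no diffeomorphism between them. He uses relative hyperbolisation in order to control the universal cover of a filling. It appears below as well, for another purpose.

\subsection*{Proof strategy}
We follow \cite{KP,KOPR} in looking for a group $G$, together with twisting data, such that $Y$ bounds over $BG$ and $K3$ does not. A $KO$-theoretic degree shows that $K3$ never bounds over a 4-manifold, twisted by its own normal bundle. When $Y$ contains no two-sided $\RP^2$, its irreducible summands are aspherical or spherical, and aspherical fillings of the former provide a suitable group.

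This does not yet distinguish $M$ from $M'$, since an automorphism of the normal 1-type might absorb the $K3$ summand. In \cite{KOPR} that possibility is excluded, for nonorientable $Y$, by requiring $\pi_1(Y)\to G$ to be onto. Example~\ref{ex:sol} shows that this requirement cannot always be met. Instead we enlarge the group by elements of odd order, in such a way that every automorphism of the new group induces an inner automorphism of the old one. For \eqref{it:absolute} it then remains to show that no twisted double of a model filling is bordant to $K3$, which we do one prime summand at a time.

For \eqref{it:finite} we first detect $K3$ in a space with finitely many nonzero homotopy groups, all finite. We then replace this space by the classifying space of a finite group, using a version of the Kan--Thurston construction \cite{KaT} for finite groups.

\subsection*{Examples}
The next two examples limit what can be asked of the fundamental group of a stably exotic filling.

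\begin{example}\label{ex:sol}
Let $Y$ be the torus bundle over $S^1$ with monodromy $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, a case left open in \cite[Example~6.5]{KOPR}. Being aspherical, it has stably exotic fillings by Theorem~\ref{thm:main}. Proposition~\ref{prop:sol} shows that $\pi_1(Y)\to\pi_1(M)$ is not onto for any such filling $M$.
\end{example}

\begin{example}\label{ex:large}
The order of the group in \eqref{it:finite} cannot be bounded independently of $Y$. Proposition~\ref{prop:large} gives, for every $n$, an aspherical Seifert manifold none of whose stably exotic fillings has fundamental group of order at most $n$.
\end{example}

\subsection*{Organisation}
Section~\ref{sec:bordism} sets up the bordism groups. Section~\ref{sec:model} constructs the model filling, and Section~\ref{sec:groups} contains the group theory. Statement \eqref{it:absolute} is proved in Section~\ref{sec:absolute}, and statement \eqref{it:finite} in Sections~\ref{sec:KT} and~\ref{sec:finite}. The examples are treated in Section~\ref{sec:examples}.

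\subsection*{Conventions}
Manifolds are smooth and compact. The 3-manifold $Y$ and all fillings are connected. Other spaces have the homotopy type of CW complexes. We write $\cZ(G)$ for the centre of a group $G$ and $\wh G$ for its profinite completion. We use geometrisation freely.

\section{Twisted spin bordism and the $K3$ surface}\label{sec:bordism}

Put $\cP=K(\Z/2,1)\times K(\Z/2,2)$. A \emph{twisted space} is a space $K$ with a map $\tau_K=(w,v)\colon K\to\cP$. A manifold $N$ is twisted by the composite $\tau_N$ of its stable normal bundle $\nu_N\colon N\to\BO$ with $(w_1,w_2)\colon\BO\to\cP$. A \emph{structure} on a map $f\colon N\to K$ is a homotopy $s$ from $\tau_N$ to $\tau_K\circ f$, and $(N,f,s)$ is then called a \emph{$K$-manifold}. Let $\Omega_n(K)$ be the bordism group of closed $n$-dimensional $K$-manifolds. For $K=BG$ this is the group $\Omega_n(\xi_G)$ of \cite{KOPR}. We use the following standard facts.

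\begin{enumerate}[(B1)]
\item If $f$ has a structure, then $H^0(N;\Z/2)\times H^1(N;\Z/2)$ acts freely and transitively on the homotopy classes of structures. We write $s\cdot(\varepsilon,x)$ for the action. The same holds rel.\ boundary, with relative cohomology. If $(\varepsilon,x)$ is pulled back from $K$, then it also acts on the structure of every $K$-bordism.
\item The groups $\Omega_*(-)$ form a homology theory on spaces over $\cP$. They are computed by the natural James spectral sequence, with $E^2_{p,q}=H_p(K;(\Omega^{\Spin}_q)^w)$; see \cite{Tei} and \cite[Appendix~B]{GTV}.
\item If $G$ is finitely presented, then surgery in the interior turns any 4-dimensional $BG$-manifold into a connected one whose map to $BG$ is an isomorphism on $\pi_1$ \cite{Kre99}.
\item Suppose that $K$ is connected and $w\neq0$. Constant maps define a homomorphism $\Omega_4^{\Spin}\to\Omega_4(K)$, which sends $[N]$ to $\frac{\sigma(N)}{16}[K3]$. Moving the constant map around a loop on which $w$ is nonzero shows that $2[K3]=0$.
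\end{enumerate}

\begin{lemma}[Kreck \cite{Kre84}; see {\cite[Lemma~3.1]{KOPR}}]\label{lem:homeo}
For every connected, nonorientable 4-manifold $Z$, the two manifolds in \eqref{eq:pair} are homeomorphic rel.\ boundary.
\end{lemma}

All our obstructions come from the next lemma. For aspherical, nonorientable $K$ with nonempty boundary, it can also be deduced from \cite[Theorem~A]{KP} and the Wu formula.

\begin{lemma}\label{lem:K3}
Let $K$ be a connected 4-manifold, twisted by $\tau_K$. Then $[K3]\neq0\in\Omega_4(K)$.
\end{lemma}

\begin{proof}
If $K$ has boundary, then its inclusion into its double is a map over $\cP$. So we may assume that $K$ is closed. A structure on $f\colon N\to K$ is a spin structure on $\nu_N-f^*\nu_K$, and hence gives a $KO$-orientation of $f$. The Gysin map defines a homomorphism
\[\Omega_4(K)\to KO^0(K),\qquad [N,f,s]\mapsto f_!(1).\]
For the constant map from $K3$, the class $f_!(1)$ is the pullback of the Atiyah--Bott--Shapiro invariant $\alpha(K3)\in\wt{KO}(S^4)\cong\Z$ along the collapse map $K\to S^4$. Now $\alpha(K3)=\frac12\wh A(K3)=\pm1$ is a generator \cite[\S II.7]{LM}. Up to sign it is the reduced class of the quaternionic Hopf bundle, which has $w_4\neq0$. The collapse map is an isomorphism on $H^4(-;\Z/2)$, so $w_4(f_!(1))\neq0$.
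\end{proof}

\section{A model filling}\label{sec:model}

For a finite disjoint union $S\subseteq Y$ of embedded 2-spheres, let $Y_S$ be the result of surgery on $S$. Call $S$ \emph{complete} if every component of $Y_S$ is irreducible. Complete systems exist by the prime decomposition theorem. Given one, attach 3-handles to $Y\times I$ along $S\times\{1\}$, and then attach a 4-handle to each $S^3$ component of $Y_S$. The result is a cobordism $C_S$ from $Y$ to the union $Y^\flat$ of the remaining components. By the theorems of Smale and Cerf, it does not depend on the parametrisations of the attaching maps.

The following extension of the Laudenbach--Po\'enaru theorem is known in various forms; compare \cite[Corollary~1.8]{CO} and \cite{Oer}. We give a proof that makes no use of orientability.

\begin{lemma}\label{lem:extend}
If $S$ is complete, then every diffeomorphism of $Y$ extends to a diffeomorphism of $C_S$.
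\end{lemma}

\begin{proof}
A diffeomorphism $h$ extends to a diffeomorphism $C_S\to C_{h(S)}$. So it suffices to show that $C_S\cong C_{S'}$ rel.\ $Y$ for any two complete systems $S$ and $S'$.

A sphere $\Sigma$ disjoint from $S$ bounds a ball in $Y_S$. Thus $Y_{S\cup\Sigma}\cong Y_S\sqcup S^3$, the system $S\cup\Sigma$ is complete, and the new 3-handle cancels the new 4-handle. Hence enlarging a complete system does not change the cobordism. This settles the case $S\cap S'=\emptyset$.

In general, make $S$ and $S'$ transverse and choose a disc $D\subseteq S'$ with $D\cap S=\partial D$. Let $\Sigma$ be the component of $S$ containing $\partial D$. Compressing $\Sigma$ along $D$ gives spheres $\Sigma_1$ and $\Sigma_2$, disjoint from $S$, which together with $\Sigma$ bound a three-holed 3-sphere. Put $S''=(S\setminus\Sigma)\cup\Sigma_1\cup\Sigma_2$. Then $\Sigma$ bounds a ball in $Y_{S''}$, so $Y_{S\cup S''}\cong Y_{S''}\sqcup S^3$. Therefore $S''$ is complete, and $C_S\cong C_{S\cup S''}\cong C_{S''}$ rel.\ $Y$. Since $S''$ meets $S'$ in fewer circles than $S$ does, we conclude by induction.
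\end{proof}

\begin{lemma}\label{lem:spherical}
Every spherical 3-manifold $P$ has a simply connected, spin filling $V$ with the following property. If $g\in\Diff(P)$ and $V\cup_gV$ is spin, then $V\cup_gV$ has signature zero.
\end{lemma}

\begin{proof}
Every orientable 3-manifold has a simply connected, spin filling $V$. By Novikov additivity, the signature of $V\cup_gV$ is $0$ if $g$ preserves orientation and $\pm2\sigma(V)$ otherwise. So we may assume that $P$ has an orientation-reversing diffeomorphism. Then $P$ is a lens space $L(p,q)$ with $q^2\equiv-1\bmod p$ \cite{NR}.

If $p$ is even, take any $V$. Its mod 2 intersection form is alternating, with a one-dimensional radical, so $\sigma(V)$ is odd. By Rochlin's theorem no closed spin 4-manifold has signature $\pm2\sigma(V)$.

If $p$ is odd, then $P$ is the double branched cover of an amphichiral two-bridge knot. Let $V$ be the double cover of $D^4$ branched along a pushed-in Seifert surface. It is simply connected and spin, and $\sigma(V)$ is the signature of the knot, which is zero.
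\end{proof}

\begin{construction}\label{con:model}
Suppose that $Y$ contains no two-sided $\RP^2$. Fix a complete system $S$ and put $C=C_S$. The components of $Y^\flat$ are irreducible and contain no two-sided $\RP^2$. By the sphere and projective plane theorems and geometrisation, each is aspherical or spherical. Call the aspherical ones $Y_1,\dots,Y_n$ and the spherical ones $P_1,\dots,P_m$.

Choose fillings $V_j$ of the $P_j$ as in Lemma~\ref{lem:spherical}, using copies of the same 4-manifold for diffeomorphic $P_j$. Let $R_i$ be a filling of $Y_i$, to be specified in each application. Put
\[X^\flat=\bigsqcup_iR_i\sqcup\bigsqcup_jV_j\qquad\text{and}\qquad X=C\cup_{Y^\flat}X^\flat.\]
Turning $C$ upside down, we see that $X$ is obtained from $X^\flat$ by attaching 0- and 1-handles. Hence
\[X\cong R\natural V_1\natural\cdots\natural V_m,\qquad\text{where}\quad R=R_0\natural R_1\natural\cdots\natural R_n\]
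and $R_0$ is a 1-handlebody, possibly nonorientable. Let $c\colon X\to R$ be a retraction that sends each $V_j$ into the 3-ball along which it is attached. The $V_j$ are spin, so $c$ has a structure. We fix one, and regard $X$ as an $R$-manifold with boundary $Y$.
\end{construction}

We will need one fact about the aspherical summands. Write $\hAut$ for the space of self-homotopy equivalences.

\begin{theorem}\label{thm:diff}
For a closed, aspherical 3-manifold $Y$, the map $\Diff(Y)\to\hAut(Y)$ is injective on $\pi_0$ and surjective on $\pi_1$.
\end{theorem}

Here evaluation at a base point identifies $\pi_1\hAut(Y)$ with $\cZ(\pi_1Y)$. For Haken manifolds, which include all the nonorientable ones, the map is a homotopy equivalence \cite{Hat76,Hat83}. Any other $Y$ is hyperbolic, or Seifert fibred over $S^2$ with three exceptional fibres. In these cases the statement about $\pi_0$ is proved in \cite{GMT,Sco85,BO}. The centre is trivial in the first case, and in the second it is generated by an orbit of a circle action.

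\section{Controlling automorphisms with elements of odd order}\label{sec:groups}

Both lemmas in this section rest on the idea behind Frucht's theorem \cite{Fru}: a group is the automorphism group of its coloured Cayley graph. They use the following observation. Let $r\colon G\to H$ be a homomorphism, and write $c_g$ for conjugation by $g$. Suppose that $\rho\colon\Aut(G)\to H$ is a homomorphism with $\rho(c_g)=r(g)$ for all $g\in G$. Since $c_{\alpha(g)}=\alpha c_g\alpha^{-1}$, we obtain
\begin{equation}\label{eq:inner}
r\circ\alpha=c_{\rho(\alpha)}\circ r\qquad\text{for all }\alpha\in\Aut(G).
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $H$ be a finitely presented, torsion-free group. There is a finitely presented group $G$ with a split surjection $r\colon G\to H$, whose kernel is generated by elements of odd order, such that $r\circ\alpha$ is conjugate to $r$ for every $\alpha\in\Aut(G)$.
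\end{lemma}

\begin{proof}
Let $s_1,\dots,s_k$ generate $H$. Define a graph $\Gamma$ with vertex set $H\times\{0,\pm1,\dots,\pm k\}$ as the union of the paths
\[(h,0),\ (h,i),\ (h,-i),\ (hs_i,0)\qquad(h\in H,\ 1\leq i\leq k).\]
Colour each vertex by its second coordinate. The colour-preserving automorphisms of $\Gamma$ are exactly the left translations by elements of $H$. Assign distinct odd primes to the colours, and let $p(u)$ be the prime of the vertex $u$. Form the graph product
\[O=\big\langle a_u\ \big|\ a_u^{p(u)}=1,\ [a_u,a_{u'}]=1\text{ for adjacent }u,u'\big\rangle,\]
and put $G=O\rtimes H$, with $r$ the projection. The action of $H$ on $\Gamma$ is free and has finitely many orbits of vertices and edges, so $G$ is finitely presented. The subgroup $O$ is generated by the torsion elements of $G$, so it is characteristic.

Every finite subgroup of $O$ is conjugate into the subgroup generated by a set of pairwise adjacent vertices, because it fixes a point of the associated CAT(0) building \cite{Dav}. Adjacent vertices have different primes. Hence each subgroup of prime order is conjugate in $O$ to some $\langle a_u\rangle$, and abelianising shows that $u$ is unique. Moreover, distinct vertices $u$ and $u'$ are adjacent if and only if some finite subgroup contains conjugates of both $\langle a_u\rangle$ and $\langle a_{u'}\rangle$. Thus $\Aut(G)$, acting on the $O$-conjugacy classes of subgroups of prime order, acts on $\Gamma$ by colour-preserving automorphisms. This defines $\rho\colon\Aut(G)\to H$ with $\rho(c_g)=r(g)$, and \eqref{eq:inner} applies.
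\end{proof}

\begin{lemma}\label{lem:rigid-finite}
Let $H$ be a finite group, let $p$ be an odd prime not dividing $|H|$, and let $H$ act on the additive group $A=\F_p[H]$ by left multiplication. There is a finite group $G=O\rtimes(A\rtimes H)$, with $|O|$ odd and projection $r\colon G\to H$, that has the following property. For each $\alpha\in\Aut(G)$ there is $z\in H$ such that $r\circ\alpha=c_z\circ r$ and $\alpha(a)\equiv za\bmod O$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $e_h\colon A\to\F_p$, for $h\in H$, be the coordinate functions. Consider the $H$-invariant sets of linear forms
\[\mathcal X_1=\{e_h\mid h\in H\},\qquad\mathcal X_s=\{e_h+2e_{hs}\mid h\in H\}\quad(1\neq s\in H).\]
For $s\in H$ choose distinct primes $q_s\equiv1\bmod p$ not dividing $|H|$, and elements $\omega_s\in\F_{q_s}^\times$ of order $p$. Let $O_s$ be the $\F_{q_s}$-vector space with basis $\{b_\chi\mid\chi\in\mathcal X_s\}$. Let $H$ permute this basis, and let $a\in A$ multiply $b_\chi$ by $\omega_s^{\chi(a)}$. This is an action of $A\rtimes H$. Put $O=\bigoplus_sO_s$.

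Each $O_s$ is a normal Sylow subgroup of $G$, and $A$ is a normal Sylow subgroup of $G/O$. So an automorphism $\alpha$ restricts to a linear automorphism of each $O_s$ and induces an automorphism $\ol\alpha$ of $A$. The vector $\alpha(b_\chi)$ is an eigenvector of $A$ with weight $\chi\circ\ol\alpha^{-1}$. Hence $\ol\alpha$ preserves every $\mathcal X_s$. For $s=1$ this says that $\ol\alpha$ is induced by a permutation $\theta$ of the basis $H$. For $s\neq1$ it then says that $\theta(hs)=\theta(h)s$ for all $h$. Thus $\ol\alpha$ is left multiplication by $z=\theta(1)$. Set $\rho(\alpha)=z$ and apply \eqref{eq:inner}.
\end{proof}

\section{Stably exotic fillings with no condition on the boundary}\label{sec:absolute}

Throughout this section $Y$ contains no two-sided $\RP^2$. Every closed 3-manifold bounds, so relative strict hyperbolisation \cite{CD,DJW} gives the following.

\begin{theorem}[{\cite[Theorem~1.1 and \S4]{Bel}}]\label{thm:hyp}
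Every closed, aspherical 3-manifold $Y_i$ has an aspherical filling $R_i$ such that $\pi_1(Y_i)$ injects into $\pi_1(R_i)$, and $\pi_1(R_i)$ is hyperbolic relative to $\pi_1(Y_i)$.
\end{theorem}

Use these fillings in Construction~\ref{con:model}, and put
\[K=R\natural(S^1\mathbin{\wt\times}D^3),\qquad H=\pi_1(K).\]
Then $K$ is a nonorientable, aspherical 4-manifold, and $c$ makes $X$ a $K$-manifold. The group $H$ is the free product of the groups $\pi_1(R_i)$, $i\geq 1$, with a free group. Peripheral subgroups of relatively hyperbolic groups are almost malnormal \cite{Osi}, and free factors form a malnormal family. Therefore
\begin{equation}\label{eq:malnormal}
z\,\pi_1(Y_i)\,z^{-1}=\pi_1(Y_{i'})\text{ with }z\in H\quad\Longrightarrow\quad i=i'\text{ and }z\in\pi_1(Y_i).
\end{equation}

In a union such as $X\cup_hX$ we always insert a cylinder between the two halves, so that maps and structures can be prescribed on the halves independently.

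\begin{proposition}\label{prop:double}
Let $h\in\Diff(Y)$ and $N=X\cup_hX$. Let $f\colon N\to K$ be a map whose restriction to each copy of $X$ is homotopic to $c$, and let $t$ be any structure on $f$. Then $[N,f,t]\neq[K3]\in\Omega_4(K)$.
\end{proposition}

\begin{proof}
\emph{Step 1: splitting into summands.}
By Lemma~\ref{lem:extend}, $h$ extends over $C$. Let $h^\flat$ be the restriction of the extension to $Y^\flat$, and put $N^\flat=X^\flat\cup_{h^\flat}X^\flat$. The extension identifies $N$ with the result of replacing the cylinder $Y^\flat\times I\subseteq N^\flat$ by $C\cup_YC$. So attaching $C\times I$ to $N^\flat\times I$ along $Y^\flat\times I\subseteq N^\flat\times\{1\}$ gives a cobordism from $N^\flat$ to $N$. It is built from $N^\flat$ with 0- and 1-handles, and hence from $N$ with 4- and 5-handles. The spaces $K$ and $\cP$ have no homotopy above degree two, so $f$ and $t$ extend over it. Thus
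\[[N,f,t]=[N^\flat,f^\flat,t^\flat],\]
where $f^\flat$ is homotopic to $c|_{X^\flat}$ on each copy of $X^\flat$. We consider the components of $N^\flat$ in turn.

\emph{Step 2: spherical summands.}
A component $V_j\cup V_{j'}$ is simply connected, so $f^\flat$ is null-homotopic on it. It has a structure, so it is spin. By Lemma~\ref{lem:spherical} its signature is zero, and by (B4) it represents zero.

\emph{Step 3: aspherical summands give doubles.}
Consider a component $R_i\cup_gR_{i'}$, where $g\colon Y_i\to Y_{i'}$ is a restriction of $h^\flat$. After an isotopy, $g$ preserves base points. After a homotopy, $f^\flat$ is the inclusion on $R_i$ and on $R_{i'}$. On the cylinder it is then a homotopy $J\colon Y_i\times I\to K$ from the inclusion of $Y_i$ to $g$ followed by the inclusion of $Y_{i'}$. By \eqref{eq:malnormal} we have $i=i'$, and the track of the base point lies in $\pi_1(Y_i)$.

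Thus $J$ lifts to the covering space of $K$ with fundamental group $\pi_1(Y_i)$, with both ends in the preferred copy of $Y_i$. By asphericity that copy is a deformation retract of the covering space. So after a homotopy rel.\ ends, $J$ is a path in $\hAut(Y_i)$ from the identity to $g$. By Theorem~\ref{thm:diff} it is homotopic rel.\ ends to an isotopy. Reparametrising the cylinder by this isotopy identifies the component with the ordinary double $DR_i=\partial(R_i\times I)$, and $f^\flat$ with the folding map $d_i\colon DR_i\to R_i\subseteq K$.

\emph{Step 4: structures on the doubles.}
Let $t_i$ be the structure on $d_i$ obtained as the boundary of the tautological structure on $R_i\times I\to R_i$. By (B1), the given structure is $t_i\cdot(\varepsilon_i,x_i)$ for some $\varepsilon_i$ and $x_i$. Write $x_i=d_i^*x_i'+y_i$ according to the splitting
\[H^1(DR_i;\Z/2)=d_i^*H^1(R_i;\Z/2)\oplus H^1(R_i,Y_i;\Z/2),\]
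in which the second summand consists of the classes that vanish on the first half. The structure $t_i'=t_i\cdot(\varepsilon_i,d_i^*x_i')$ also extends over $R_i\times I$. So if every $y_i$ is zero, then $[N,f,t]=0$, and this differs from $[K3]$ by Lemma~\ref{lem:K3}.

Suppose that some $y_i$ is nonzero. Choose a properly embedded arc $\gamma\subseteq R_i$ with endpoints in $\partial K$ and $y_i(\gamma)=1$. Given a closed $K$-manifold of dimension four, push its map into the interior of $K$ and make it transverse to $\gamma$. Since $\gamma$ is contractible, its preimage is a closed 1-manifold that inherits a spin structure. This defines a homomorphism
\[\lambda_\gamma\colon\Omega_4(K)\to\Omega_1^{\Spin}\cong\Z/2.\]
It vanishes on $[K3]$ and on all components of $N^\flat$ other than $DR_i$, since their maps can be made to miss $\gamma$. The preimage of $\gamma$ in $DR_i$ is the doubled arc, a single circle. Its spin structure bounds if we use $t_i'$, and acting by $y_i$ changes it. Hence $\lambda_\gamma[N,f,t]=1$, while $\lambda_\gamma[K3]=0$.
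\end{proof}

The next theorem shows that \eqref{it:RP2} implies \eqref{it:absolute} in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:absolute}
If $Y$ contains no two-sided $\RP^2$, then it has a nonorientable filling $Z$ such that no stabilisation of $Z\#K3$ is diffeomorphic to a stabilisation of $Z$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rigid} to $H=\pi_1(K)$, and twist $BG$ using $Br\colon BG\to BH\simeq K$. A section of $r$ makes $X$ into a $BG$-manifold. By (B3), $X$ is bordant rel.\ boundary over $BG$ to a filling $Z$ with $\pi_1(Z)=G$. It is nonorientable because $K$ is nonorientable and $r$ is onto.

Let $M$ and $M'$ be stabilisations of $Z\#K3$ and $Z$ respectively. They are $K$-manifolds $(M,f,s)$ and $(M',f',s')$, where $f$ and $f'$ induce $r$ on fundamental groups. There are $K$-bordisms rel.\ boundary $U$ from $M$ to $X\sqcup K3$ and $U'$ from $M'$ to $X$.

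Suppose that $\Psi\colon M\to M'$ is a diffeomorphism, and let $h=\Psi|_Y$. Then $M\cup_hM'$ is diffeomorphic to $\partial(M\times I)$. This makes it a null-bordant $K$-manifold, with map and structure $(f,s)$ on $M$ and with map $f\circ\Psi^{-1}$ on $M'$. By Lemma~\ref{lem:rigid}, the maps $f\circ\Psi^{-1}$ and $f'$ induce conjugate homomorphisms on $\pi_1$. As $K$ is aspherical, they are homotopic. After a homotopy rel.\ $M$ we may therefore assume that the map on $M'$ is $f'$.

By (B1), the structure on $M'$ is $s'\cdot(\varepsilon,x)$ for some $\varepsilon\in\Z/2$ and $x\in H^1(G;\Z/2)$. Since $\ker r$ is generated by elements of odd order, $x$ is pulled back from $K$. So we can act by $(\varepsilon,x)$ on the structure of $U'$. Attaching $U$ and the modified $U'$ to $(M\cup_hM')\times I$ gives
\[0=[M\cup_hM']=[X\cup_hX]+[K3]\in\Omega_4(K),\]
where the map on $X\cup_hX$ restricts to $c$ on both halves. Since $2[K3]=0$, this contradicts Proposition~\ref{prop:double}.
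\end{proof}

By Lemma~\ref{lem:homeo}, the pair \eqref{eq:pair} formed from this $Z$ satisfies Theorem~\ref{thm:main}~\eqref{it:absolute}.

\section{Bounding over a finite group}\label{sec:KT}

A connected space is \emph{$\pi$-finite} if its homotopy groups are finite and almost all zero. Its reduced integral homology groups are then finite. A group $\Gamma$ is \emph{good}, in the sense of Serre, if $\Gamma\to\wh\Gamma$ induces an isomorphism on cohomology with coefficients in every finite module. Finitely generated virtually free groups, surface groups, and fundamental groups of closed 3-manifolds are good and residually finite. For 3-manifolds goodness rests on the work of Agol and Wise; see \cite{Cav,AFW}. Both properties pass to finite index overgroups, so orientability plays no part. The first lemma is standard; compare \cite{AM}.

\begin{lemma}\label{lem:good}
If $\Gamma$ is good and $L$ is $\pi$-finite, then every map $B\Gamma\to L$ factors up to homotopy through $BF$ for some finite quotient $F$ of $\Gamma$.
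\end{lemma}

\begin{proof}
Induct over the Postnikov tower of $L$; the first stage is clear. Suppose that the map to stage $k-1$ factors through $BF$. The obstruction to lifting to stage $k$ lies in $H^{k+1}(F;\pi_kL)$. It vanishes on $\Gamma$, and hence on a larger finite quotient. A lift defined there differs on $B\Gamma$ from the given lift by a class in $H^k(\Gamma;\pi_kL)$. This class comes from a still larger finite quotient, on which we correct the lift.
\end{proof}

\begin{lemma}\label{lem:pi-finite}
Let $K$ be a finite, connected, twisted complex and let $0\neq a\in\Omega_4(K)$. There are a $\pi$-finite twisted space $L$ and a map $K\to L$ over $\cP$, onto on $\pi_1$, under which $a$ has nonzero image.
\end{lemma}

\begin{proof}
The group $\Omega_4(K)$ is finitely generated, so $a$ is nonzero in $\Omega_4(K;\Z/n)$ for some $n\geq2$. The functor
\[\mathcal H^*(-)=\Hom(\Omega_*(-;\Z/n),\Q/\Z)\]
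is a cohomology theory on spaces over $\cP$ that takes disjoint unions to products. By Brown representability over $\cP$ \cite{MaS}, there are a fibration $L\to\cP$ and a class $\iota\in\mathcal H^4(L)$ such that pulling back $\iota$ identifies homotopy classes of maps to $L$ over $\cP$ with $\mathcal H^4(-)$. The $k$th homotopy group of the fibre is $\mathcal H^{4-k}(\mathrm{pt})$, which is finite and vanishes for $k>4$. So each component of $L$ is $\pi$-finite.

A character in $\mathcal H^4(K)$ that is nonzero on $a$ gives a map $K\to L$, and $\iota$ is nonzero on the image of $a$. Now replace $L$ by the covering space of the relevant component that corresponds to the image of $\pi_1(K)$.
\end{proof}

In the next lemma, general linear groups over finite fields play the role that acyclic groups have in the Kan--Thurston theorem \cite{KaT,BDH}.

\begin{lemma}\label{lem:kill}
Let $F$ be a finite group, let $L$ be $\pi$-finite, and let $f\colon BF\to L$ be onto on $\pi_1$, with homotopy fibre $\Phi$. There are a finite group $F^+\geq F$ and an extension $BF^+\to L$ of $f$, with homotopy fibre $\Phi^+$, such that $\Phi\to\Phi^+$ is zero on $H_k(-;\Z)$ for $k=1,2,3$.
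\end{lemma}

\begin{proof}
The space $\Phi$ is $\pi$-finite, so the homology groups in question are finite. Since we can repeat the construction, it suffices to kill one class $a\in H_k(\Phi;\Z)$ whose order is a power of a prime $\ell$.

As $k\leq3$, the class $a$ is represented by a closed, connected, oriented $k$-manifold. We may take it to be aspherical; for $k=3$ use hyperbolisation \cite{DJ}. Its fundamental group is good. By Lemma~\ref{lem:good} there are therefore a finite group $E$, a map $g\colon BE\to\Phi$, and a class $b\in H_k(E;\Z)$ with $g_*b=a$. Replace $b$ by its $\ell$-primary component. After a homotopy, $g$ consists of a map $B\psi$, for some homomorphism $\psi\colon E\to F$, together with a null-homotopy of $f\circ B\psi$.

Choose an embedding $e\colon E\to Q=\mathrm{GL}_n(\F_{\ell^4})$. Quillen proved that $H^j(\mathrm{GL}_n(\F_{\ell^d});\F_\ell)=0$ for $0<j<d(\ell-1)$ \cite[Theorem~6]{Qui}. Hence $H_j(Q;\Z_{(\ell)})=0$ for $j=1,2,3$. Form the amalgam
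\[T=(F\times Q)*_EQ\]
along the injections $(\psi,e)$ and $e$. A model for $BT$ is the double mapping cylinder
\[(BF\times BQ)\cup(BE\times I)\cup BQ.\]
Map it to $L$ by $f\circ\mathrm{pr}_1$ on the first piece, by the null-homotopy on the second, and constantly on the third. This extends $f$.

Let $\Phi_T$ be the homotopy fibre of $BT\to L$. It contains $\Phi\times BQ$. The cylinder provides a homotopy in $\Phi_T$ from $(g,Be)\colon BE\to\Phi\times BQ$ to a map that factors through the third piece $BQ$. Thus $(g,Be)_*b$ vanishes in $\Phi_T$. By the K\"unneth theorem, the projection $\Phi\times BQ\to\Phi$ is an isomorphism on $H_k(-;\Z_{(\ell)})$. So $(g,Be)_*b$ is the image of $a$ under the inclusion $\Phi\to\Phi\times BQ$, and $a$ vanishes in $\Phi_T$.

Finally, $T$ is virtually free. By Lemma~\ref{lem:good}, the map $BT\to L$ factors through $BF^+$ for a finite quotient $F^+$ of $T$. Since $T$ is residually finite, we can choose $F^+$ so that $F$ injects into it.
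\end{proof}

\begin{proposition}\label{prop:KT}
Let $L$ be a $\pi$-finite twisted space, let $F$ be a finite group, and let $BF\to L$ be onto on $\pi_1$. Suppose that $y\in\Omega_3(BF)$ maps to zero in $\Omega_3(L)$. Then there are finite groups $F\leq F'\leq H$ and an extension $BH\to L$ such that
\begin{enumerate}[(i)]
\item $y$ maps to zero in $\Omega_3(BF')$, and
\item every homomorphism $H\to\Z/2$ that vanishes on $F$ also vanishes on $F'$.
\end{enumerate}
Here all classifying spaces are twisted by their maps to $L$.
\end{proposition}

\begin{proof}
Iterating Lemma~\ref{lem:kill} gives $F=F_0\leq F_1\leq\cdots$ and compatible maps $BF_j\to L$, with homotopy fibres $\Phi_j$. Let $F_\infty$ be the union. The homotopy fibre of $BF_\infty\to L$ is the homotopy colimit of the $\Phi_j$, so its reduced homology vanishes in degrees at most three. By the Serre spectral sequence, $H_k(L,BF_\infty)=0$ for $k\leq4$, with coefficients in any local system on $L$. By (B2), $\Omega_4(L,BF_\infty)=0$. Thus $y$ vanishes in $\Omega_3(BF_\infty)$, and hence in $\Omega_3(BF_j)$ for some $j$. Put $F'=F_j$ and $H=F_{j+1}$.

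The group $F'$ is generated by $F$ and the kernel of $F'\to\pi_1(L)$. This kernel is the image of $\pi_1(\Phi_j)$. As $H_1(\Phi_j)\to H_1(\Phi_{j+1})$ is zero, the kernel lies in the commutator subgroup of $H$. This proves (ii).
\end{proof}

\section{Stably exotic fillings with finite fundamental group}\label{sec:finite}

An inner automorphism of the fundamental group of a filling can fix the image of $\pi_1(Y)$ pointwise. The following lemma lets us undo its effect by twisting in a collar of the boundary.

\begin{lemma}\label{lem:centre}
Let $Y\not\cong S^1\mathbin{\wt\times}S^2$ be nonorientable and contain no two-sided $\RP^2$. Put $\pi=\pi_1(Y)$.
\begin{enumerate}[(i)]
\item Every element of $\cZ(\pi)$ is the track of the base point under a loop in $\Diff(Y)$.
\item Every finite quotient $\pi\to\ol F$ factors through a finite quotient $F$ such that $\cZ(F)$ and $\cZ(\pi)$ have the same image in $\ol F$.
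\end{enumerate}
\end{lemma}

\begin{proof}
The group $\cZ(\wh\pi)$ is the inverse limit of the centres of the finite quotients of $\pi$. By compactness, (ii) will follow once we know that $\cZ(\wh\pi)$ is the closure of $\cZ(\pi)$.

If $Y$ is not prime, then $\wh\pi$ is a free profinite product of two nontrivial groups. Its centre is trivial \cite[Theorem~9.1.12]{RZ}, and so is that of $\pi$. Otherwise $Y$ is aspherical, and Theorem~\ref{thm:diff} gives (i). In this case $\wh\pi$ is torsion-free, because $\pi$ is good and has finite cohomological dimension.

Suppose that $\cZ(\wh\pi)\neq1$. The square of a nontrivial central element generates a nontrivial procyclic normal subgroup of $\wh{\pi_1(Y^+)}$, where $Y^+$ is the orientation cover. A closed, orientable, aspherical 3-manifold with such a subgroup is Seifert fibred, by Wilton and Zalesskii \cite[Theorem~B]{WZ}. So $Y$ is geometric \cite{MeS}. Being nonorientable and aspherical, it is modelled on $\mathbb E^3$ or $\mathbb H^2\times\R$ \cite{Sco83}.

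In the first case $\wh\pi$ is an extension of the finite holonomy group by $\wh\Z^3$, on which the holonomy acts faithfully. The centre is the subgroup of invariants in $\wh\Z^3$. This is the closure of the invariants in $\Z^3$, as required.

In the second case $\pi$ has an infinite cyclic normal subgroup $J$ such that $\Delta=\pi/J$ is a cocompact discrete group of isometries of $\mathbb H^2$ \cite{Sco83}. Choose an orientable surface group $\Lambda$ that is normal and of finite index in $\Delta$. The finite group $\Delta/\Lambda$ acts faithfully on $H_1(\Lambda;\Z)$, so $\cZ(\wh\Delta)\subseteq\wh\Lambda$. The group $\wh\Lambda$ has trivial centre \cite{And}, and hence so does $\wh\Delta$. Thus $\cZ(\wh\pi)$ lies in the closure of $J$. This closure is torsion-free and contains a nontrivial central element, so no element of $\pi$ acts on it by inversion. Therefore $J$ is central, and the claim follows.
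\end{proof}

We can now show that \eqref{it:RP2} implies \eqref{it:finite}, which completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:finite}
If $Y$ contains no two-sided $\RP^2$, then it has a nonorientable filling $Z$ with finite fundamental group such that $Z\#K3$ and $Z\#11(S^2\times S^2)$ are stably exotic.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:homeo}, we need only exclude a stable diffeomorphism rel.\ boundary.

If $Y$ is orientable, take $Z=V\#\RP^4$, where $V$ is a simply connected, spin filling. A stable diffeomorphism rel.\ boundary would identify some stabilisation of
\[DV\#\RP^4\#\RP^4\#K3\]
with the double of a $\Pin^+$ manifold, and such a double has a null-bordant $\Pin^+$ structure. But every $\Pin^+$ structure on this connected sum represents $\pm1\pm1+8\neq0$ in $\Omega_4^{\Pin^+}\cong\Z/16$ \cite{KiT}.

The manifold $S^1\mathbin{\wt\times}S^2$ is a nonorientable $\Pin^+$ boundary. For it, the proofs of \cite[Theorems~4.5 and~5.12]{KOPR} give a suitable $Z$ with fundamental group $\Z/2$.

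From now on $Y$ is as in Lemma~\ref{lem:centre}, and $\pi=\pi_1(Y)$.

\emph{Step 1: a finite group over which $Y$ bounds.}
In Construction~\ref{con:model}, choose each $R_i$ so that $\pi_1(Y_i)\to\pi_1(R_i)$ is onto. To arrange this, start with any filling, orientable if $Y_i$ is, and kill the kernel of its orientation character by surgeries. Then $c|_Y\colon Y\to R$ is onto on $\pi_1$. It extends over $C$, and $c|_C$ factors up to homotopy through the aspherical space $R_0\vee Y_1\vee\dots\vee Y_n$. Hence $c|_Y$ factors through $B\pi$.

Lemmas~\ref{lem:K3} and~\ref{lem:pi-finite} give a $\pi$-finite twisted space $L$ and a map $R\to L$ over $\cP$, onto on $\pi_1$, with
\begin{equation}\label{eq:survive}
[K3]\neq0\in\Omega_4(L).
\end{equation}
By Lemma~\ref{lem:good}, the map $B\pi\to L$ factors through $B\ol F$ for a finite quotient $\ol F$. Choose $\varphi\colon\pi\to F$ as in Lemma~\ref{lem:centre}~(ii), and map $BF$ to $L$ through $B\ol F$. Then $Y$ is a $BF$-manifold, and it bounds $X$ over $L$. Proposition~\ref{prop:KT} gives finite groups $F\leq F'\leq H$, a map $BH\to L$, and a $BF'$-manifold $W_0$ with boundary $Y$.

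\emph{Step 2: the filling $Z$.}
Take $p$, $A$, and $r\colon G\to H$ as in Lemma~\ref{lem:rigid-finite}, and twist $BG$ through $BH$. The element $a=\sum_{g\in F}g\in A$ has stabiliser $F$ in $H$, so $\langle a\rangle\times F$ is a subgroup of $G$. A closed, nonorientable 3-manifold has positive first Betti number, so there is a surjection $\kappa\colon\pi\to\langle a\rangle\cong\Z/p$. Define
\[\wt\varphi=(\kappa,\varphi)\colon\pi\to\langle a\rangle\times F.\]
It is onto, because $p$ does not divide $|F|$.

The projection $\langle a\rangle\times F\to F$ induces an isomorphism on $\Omega_3$. Indeed, for $k>0$ the group $H_k(\langle a\rangle;(\Omega_q^{\Spin})^w)$ is a $p$-group on which $F$ acts through the nontrivial sign character $w$. All homology groups of $F$ with these coefficients vanish, so the projection is an isomorphism on the $E^2$ page in (B2).

It follows that the two lifts of the $BF$-manifold $Y$ given by $\wt\varphi$ and $(0,\varphi)$ are bordant over $B(\langle a\rangle\times F)$. Attach such a bordism to $W_0$. We obtain a $BG$-manifold $W$ with boundary $Y$, such that $Y\to BG$ induces $\wt\varphi$ and the composite $W\to BG\to BH$ factors through $BF'$. By (B3), $W$ is bordant rel.\ boundary over $BG$ to a filling $Z$ with $\pi_1(Z)=G$. It is nonorientable, since $Y$ is.

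\emph{Step 3: comparing the maps to $L$.}
Let $M$ and $M'$ be stabilisations of $Z\#K3$ and $Z$. They are $BG$-manifolds, bordant rel.\ boundary to $W\sqcup K3$ and $W$ respectively. Write $f$ and $f'$ for their maps to $BH$. Suppose that $\Psi\colon M\to M'$ is a diffeomorphism rel.\ boundary. We may assume that it is the identity on a collar.

With a base point in $Y$, the map $\Psi$ induces an automorphism $\alpha$ of $G$ that fixes $\langle a\rangle\times F$ pointwise. Let $z\in H$ be the element given by Lemma~\ref{lem:rigid-finite}. Since $\alpha$ fixes $a$, we have $za=a$, so $z\in F$. Since $\alpha$ fixes $F$ and $r\circ\alpha=c_z\circ r$, we have $z\in\cZ(F)$.

By the choice of $F$, some $\zeta\in\cZ(\pi)$ has the same image as $z$ in $\ol F$. By Lemma~\ref{lem:centre}~(i), $\zeta$ is the track of a loop $(h_t)$ in $\Diff(Y)$. The map $(y,t)\mapsto(h_t(y),t)$ on a collar extends by the identity to a diffeomorphism of $M$ rel.\ boundary, which induces conjugation by $\wt\varphi(\zeta)^{\pm1}$. After composing $\Psi$ with this diffeomorphism or its inverse, we may assume that $z$ has trivial image in $\ol F$.

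There is a homotopy between $f$ and $f'\circ\Psi$ along which the base point traces out $z^{\pm1}$. Its restriction to $Y$ is a loop in $\Map(Y,BH)$. For any group $\Gamma$, evaluation identifies the fundamental group of $\Map(Y,B\Gamma)$ at a given map with the centraliser in $\Gamma$ of the image of $\pi$. So our loop comes from $\Map(Y,BF)$ and becomes trivial in $\Map(Y,B\ol F)$. It is therefore trivial in $\Map(Y,L)$. Hence $f$ and $f'\circ\Psi$ are homotopic rel.\ $Y$ as maps to $L$.

\emph{Step 4: comparing the structures.}
Regard $M$ and $M'$ as $L$-manifolds, with structures $s$ and $s'$. By Step~3 and (B1), $\Psi$ identifies $(M',s')$ with $(M,s\cdot x)$, up to homotopy rel.\ $Y$, for some $x\in H^1(M,Y;\Z/2)$. As $Y$ is connected, $x$ is a homomorphism $G\to\Z/2$ that vanishes on $\langle a\rangle\times F$. The kernel of $r$ has odd order, so $x$ factors through a homomorphism $H\to\Z/2$ that vanishes on $F$. By Proposition~\ref{prop:KT}~(ii), this homomorphism vanishes on $F'$.

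Let $U$ be the $BG$-bordism from $M$ to $W\sqcup K3$. Then $x$ defines a class in $H^1(U,Y\times I;\Z/2)$. Its restriction to $(W\sqcup K3,Y)$ is zero, because $W\to BH$ factors through $BF'$. Acting by this class on the structure of $U$ shows that $(M,s\cdot x)$ is still bordant to $W\sqcup K3$ rel.\ boundary. On the other hand, $(M',s')$ is bordant to $W$. Thus $W\sqcup K3$ and $W$ are bordant rel.\ boundary over $L$. Gluing $-W$ to both gives $[K3]=0\in\Omega_4(L)$, contradicting \eqref{eq:survive}.
\end{proof}

\section{Examples}\label{sec:examples}

We prove the assertions of Examples~\ref{ex:sol} and~\ref{ex:large}. Let $M$ belong to a stably exotic pair of fillings, and put $G=\pi_1(M)$. By \cite[Remark~2.8 and Theorem~4.5~(i)]{KOPR} and \cite[Theorem~A]{KP}, the classes $w_1(TM)$ and $w_2(TM)$ are pulled back from classes $w\in H^1(G;\Z/2)$ and $u\in H^2(G;\Z/2)$ satisfying
\begin{equation}\label{eq:wu}
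w\neq0\qquad\text{and}\qquad wu=0\in H^3(G;\Z/2).
\end{equation}
In terms of the normal data $(w,v)$ used in those papers, $u=v+w^2$.

\begin{proposition}\label{prop:sol}
Let $Y$ be the torus bundle with monodromy $\phi=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, and let $M$ belong to a stably exotic pair of fillings of $Y$. Then $\pi_1(Y)\to\pi_1(M)$ is not onto.
\end{proposition}

\begin{proof}
Suppose that $G$ is a quotient of $\pi_1(Y)=\Z^2\rtimes_\phi\Z$, and let $\Lambda$ be the image of $\Z^2$. Since $\phi(\phi-1)=1$, the endomorphism $\phi-1$ is invertible on $\Lambda$, on $\Hom(\Lambda,\Z/2)$, and on $\Ext(\Lambda,\Z/2)$. In particular $\Lambda$ meets the image $Q$ of $\Z$ trivially, so $G=\Lambda\rtimes Q$.

The class $u$ vanishes on the fibre torus, whose normal bundle in $M$ is trivial. As $H_2(\Z^2;\Z)\to H_2(\Lambda;\Z)$ is onto, $u|_\Lambda$ lies in $\Ext(\Lambda,\Z/2)$. It is invariant under $\phi$, and hence zero. Also $H^*(Q;H^1(\Lambda;\Z/2))=0$. By the Lyndon--Hochschild--Serre spectral sequence, both $u$ and $w$ are pulled back from the retract $Q$.

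For a cyclic group, multiplication by a nonzero class in $H^1(-;\Z/2)$ is injective on $H^2(-;\Z/2)$. So \eqref{eq:wu} gives $u=0$, and $M$ has a tangential $\Pin^+$ structure. But no $\Pin^+$ structure on $Y$ bounds \cite[Example~6.5]{KOPR}.
\end{proof}

\begin{proposition}\label{prop:large}
For every $n$ there is an aspherical Seifert manifold $Y$ such that $|\pi_1(M)|>n$ whenever $M$ belongs to a stably exotic pair of fillings of $Y$.
\end{proposition}

\begin{proof}
Assume that $n\geq4$ and put $q=n!+1$. Let $Y$ be the nonorientable Seifert manifold over $\RP^2$, with two exceptional fibres of order $q$, whose fundamental group is
\[\pi=\langle a,x,y,t\mid t\text{ central},\ x^q=t,\ y^q=t^{-1},\ a^2=xy\rangle.\]
Of these generators only $a$ reverses orientation. The base orbifold is hyperbolic, so $Y$ is aspherical. In a group of order at most $n$, every element equals its $q$th power. Hence every homomorphism from $\pi$ to such a group factors through
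\[\pi/\langle\!\langle xt^{-1},yt\rangle\!\rangle=\langle a\rangle\times\langle t\rangle\cong\Z/2\times\Z.\]

Suppose that $|\pi_1(M)|\leq n$, and pull \eqref{eq:wu} back to $H^*(\Z/2\times\Z;\Z/2)\cong\F_2[w,e]/(e^2)$. There $w$ is not a zero divisor, so the pullback of $u$ vanishes, and $w_2(TY)=0$. By \cite[Proposition~5.9]{KOPR}, the orientation character of $Y$ lifts to $\Z/4$. The lift sends $a$ to an element of order four. But $n\geq4$, so the lift factors through $\Z/2\times\Z$, where $a$ has order two. This is a contradiction.
\end{proof}

\end{document}
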